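\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Re{{\rm Re}\,}
\def\ep{\varepsilon}

\title{A Short Proof of Xiao's Criterion for the\\ Modulus of Continuity of Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiao's criterion for the uniform modulus of continuity of a random field is
derived, under fewer hypotheses, from one expectation and one telescoping sum.
The same telescoping sum leads to a short treatment of harmonizable stable
fields and sheets.
\end{abstract}

{\sc Running head}: A Short Proof of Xiao's Criterion\\

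{\sc 2020 AMS Classification numbers}: 60G60, 60G17, 60G52.

\section{Introduction}

The usual chaining proofs of sample path regularity work best when the
increments have high moments or light tails. Stable random fields have neither.
Extending an idea of K\^ono and Maejima (1991), Xiao (2010, Theorem 2.1) showed
that a uniform modulus of continuity can be obtained from a moment of order
$\gamma\le1$ of the largest increment at each level of the chain. Panigrahi, Roy
and Xiao (2021) later applied this criterion to a large class of self-similar
stable fields.

Xiao's proof estimates the moments of the oscillations on a dense set, turns
these into tail probabilities, and applies the Borel--Cantelli lemma to a
two-parameter family of thresholds. It then uses a decay assumption on the rate
function to obtain uniform continuity, and a doubling assumption to pass from
dyadic scales to all scales.

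The purpose of this note is to replace these steps by the observation that a
single nonnegative series has finite mean. That fact gives both the continuous
version and its modulus, and the two assumptions on the rate function become
unnecessary. The ingredients are classical. The telescoping sum is the one used
by Xiao. Controlling all scales by one weighted series is familiar from the proof
of Kolmogorov's theorem in Revuz and Yor (1999, Theorem I.2.1). The series
closest to ours is in Ostrovsky and Sirota (2015, Section 3), who sum the
normalized oscillations of a field that is already known to be continuous. We sum
the normalized tails of the chaining series instead, so that continuity is part
of the conclusion.

Section 2 contains the criterion and its complete proof. The remaining sections
shorten the main applications in Xiao (2010). In Section 3 we bound the maximum
of finitely many stable integrals, and in Section 4 we deduce moduli of
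continuity for harmonizable stable fields and sheets.

The letter $K$ stands for a finite positive constant whose value may change from
line to line. Numbered constants keep their values.

\section{The criterion and its proof}

Let $X=\{X(t),t\in T\}$ be a real-valued random field on a compact metric space
$(T,d)$. Let $D_1,D_2,\ldots$ be finite subsets of $T$ with union $D$. For
$p\ge2$, a \emph{link of level $p$} is a pair $(u,v)\in D_{p-1}\times D_p$ with
$d(u,v)\le2^{1-p}$. In Xiao's notation this reads $u\in O_{p-1}(v)$. We need only
the following part of his chaining property [Xiao (2010, Condition (ii))].

\begin{itemize}
\item[(C)] $D$ is dense in $T$. If $n\ge1$ and $s,t\in D$ satisfy
$d(s,t)\le2^{-n}$, then there is a point of $D_n$ from which each of $s$ and $t$
can be reached along finitely many links, of successive levels $n+1,n+2,\ldots$
\end{itemize}

With the convention $\max\emptyset=0$, put
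\[
M_p=\max\big\{|X(v)-X(u)|:\ (u,v)\hbox{ is a link of level }p\big\},
\qquad R_n=\sum_{p\ge n}M_p .
\]
For a function $Y$ on $T$, write $\omega_Y(h)=\sup_{d(s,t)\le h}|Y(s)-Y(t)|$.

\begin{theorem}\label{main}
Assume {\rm(C)}. Let $\sigma:(0,\infty)\to(0,\infty)$ be nondecreasing, and
suppose that for some $\gamma\in(0,1]$ and $K_1>0$,
\begin{equation}\label{hyp}
\sum_{p\ge n}\E\big(M_p^\gamma\big)\le K_1\,\sigma(2^{-n})^\gamma,
\qquad n\ge2.
\end{equation}
Then there is a random field $Y$ with continuous paths such that, almost surely,
$Y=X$ on $D$ and
\begin{equation}\label{mod}
\lim_{h\to0+}\frac{\omega_Y(h)}
{\sigma(h)\,\big(\log(1/h)\big)^{(1+\ep)/\gamma}}=0
\qquad\hbox{for all }\ep>0.
\end{equation}
If $X$ is continuous in probability, then $Y$ is a version of $X$.
\end{theorem}

\begin{proof}
Since $R_n^\gamma\le\sum_{p\ge n}M_p^\gamma$, condition \eqref{hyp} shows that
\[
Z=\sum_{n\ge2}\frac1{n\log^2n}\,\bigg(\frac{R_n}{\sigma(2^{-n})}\bigg)^{\gamma}
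\]
has finite mean. Fix an outcome with $Z<\infty$, and put $Y=0$ on the remaining
null set. Then the series $R_2$ converges, so its tails $R_n$ tend to $0$.

If $n\ge2$, $s,t\in D$ and $d(s,t)<2^{1-n}$, then (C) joins $s$ to $t$ by links
of levels $p\ge n$, at most two of each level. Hence $|X(s)-X(t)|\le2R_n$. Thus
$X$ is uniformly continuous on $D$, and its continuous extension $Y$ to $T$ obeys
the same bound on the open set $\{d(s,t)<2^{1-n}\}$. For $2^{-n}\le h<2^{1-n}$ we
therefore have
\begin{equation}\label{key}
\omega_Y(h)\le2R_n\le2\,\sigma(h)\,\big(Z\,n\log^2n\big)^{1/\gamma}.
\end{equation}
As $n=\lceil\log_2(1/h)\rceil$, this proves \eqref{mod}.

Finally, if $t_k\in D$ and $t_k\to t$, then $X(t_k)\to Y(t)$ a.s. So $Y(t)$ is a
random variable, and it equals $X(t)$ a.s.\ when $X$ is continuous in
probability.
\end{proof}

\begin{remark}
Formulas \eqref{hyp} and \eqref{mod} are the hypothesis and the conclusion of
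Xiao (2010, Theorem 2.1). It is also assumed there that the number of links of
level $p$ ending at a given point is uniformly bounded, that $\sigma$ is
continuous, that $\sigma(2h)\le K\sigma(h)$, and that
$\sigma(h)(\log(1/h))^{(1+\ep_0)/\gamma}\to0$ for some $\ep_0>0$. We have used
none of these. Moreover, \eqref{key} is stronger than \eqref{mod}: the extra
power of the logarithm is replaced by a power of $\log\log(1/h)$, and the random
constant $Z^{1/\gamma}$ has a finite moment of order $\gamma$.
\end{remark}

\begin{remark}
Continuity in probability is a tacit assumption in Xiao's statement. Every field
with a continuous version has this property, and it does not follow from
\eqref{hyp}, which involves $X$ only on $D$. For instance, let $T=[0,1]$ and
$D_n=2^{-n}\Z\cap T$, and let $X$ be the indicator function of $\{1/3\}$. Then
every $M_p$ vanishes, but $X$ has no continuous version. Thus Theorem \ref{main}
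gives Xiao's conclusion in every case in which that conclusion is true.
\end{remark}

\begin{remark}
The proof uses only the bound $\E(R_n^\gamma)\le K\sigma(2^{-n})^\gamma$, and
under this hypothesis it works for every $\gamma>0$. For $\gamma>1$ the bound
follows from Minkowski's inequality if $\E(M_p^\gamma)\le K\sigma(2^{-p})^\gamma$
and $\sigma$ is regularly varying at $0$ with positive index [cf.\ Panigrahi, Roy
and Xiao (2021, Proposition 2.1)].
\end{remark}

The next example shows that one cannot take $\ep=0$ in \eqref{mod}.

\begin{example}
Let $T=[0,1]$ and $D_n=2^{-n}\Z\cap T$. For $n\ge2$, let $\Lambda_n$ be the
symmetric tent function of height $1$ supported on $[2^{1-n},2^{2-n}]$. Let $B_n$
be independent Bernoulli variables with $\P(B_n=1)=1/n$. The process
$X=\sum_{n\ge2}B_n\,n^{1/\gamma}2^{-n/2}\Lambda_n$ has continuous paths, and
\[
\E\big(M_p^\gamma\big)\le\sum_{n\ge2}2^{-n\gamma/2}
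\big(1\wedge2^{n+1-p}\big)^\gamma\le K\,2^{-p\gamma/2}.
\]
So \eqref{hyp} holds with $\sigma(h)=\sqrt h$. Almost surely $B_n=1$ for
infinitely many $n$, and for these $n$ we have
$\omega_X(2^{-n})\ge\sigma(2^{-n})\,n^{1/\gamma}$.
\end{example}

\section{Maxima of stable integrals}

By the first inequality in \eqref{key}, a modulus of continuity follows from any
summable almost sure bound on the maxima $M_p$. This section supplies the
estimate needed for stable fields.

Let $0<\alpha<2$, and let $\widetilde M$ be a complex, rotationally invariant
$\alpha$-stable random measure on $\R^N$ with $\sigma$-finite control measure
$\Delta$. For complex $g\in L^\alpha(\Delta)$ put $I(g)=\Re\int g\,d\widetilde M$.
The map $I$ is real-linear, and we normalize it so that
\begin{equation}\label{cf}
\E\,e^{iI(g)}=\exp\big(-\|g\|_\alpha^\alpha\big),\qquad
\|g\|_\alpha^\alpha=\int|g|^\alpha\,d\Delta
\end{equation}
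[see Samorodnitsky and Taqqu (1994, Chapter 6)].

\begin{proposition}\label{max}
There are constants $K_2,K_3$, depending only on $\alpha$, with the following
property. If $g_1,\ldots,g_m\in L^\alpha(\Delta)$ and
$b=\|\max_k|g_k|\,\|_\alpha$, then for all $u,v>0$,
\[
\P\Big(\max_{k\le m}|I(g_k)|>K_2\,b\,u\Big)
\le K_3\big(u^{-\alpha}+e^{-v}\big)+2m\,e^{-u^2/(2v)}.
\]
\end{proposition}

The proof uses the series of LePage, Woodroofe and Zinn (1981), and conditions on
it in the manner of Marcus and Pisier (1984). The normalization by $\max_k|g_k|$
and the separation of the largest terms come from the extreme value theory of
stable processes [see Samorodnitsky (2004), Owada and Samorodnitsky (2015)].

\begin{proof}
We may assume $b>0$. Put $G=\max_k|g_k|$. Let $\xi$ have law
$b^{-\alpha}G^\alpha\,d\Delta$, let $\theta$ be independent of $\xi$ and uniform
on $[0,2\pi]$, and set
\[
V=\Big(\Re\big(e^{i\theta}g_k(\xi)\big)\big/G(\xi)\Big)_{k\le m}\in[-1,1]^m.
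\]
Take copies $V_j$ of $V$, symmetric signs $\epsilon_j$, and a unit rate Poisson
process with arrival times $\Gamma_j$, all independent. The series
$S=\sum_j\epsilon_j\Gamma_j^{-1/\alpha}V_j$ converges a.s., because
$\sum_j\Gamma_j^{-2/\alpha}<\infty$ a.s. Its sum over $\Gamma_j\le r$ is compound
Poisson. Letting $r\to\infty$, we get for $\lambda\in\R^m$
\[
-\log\E\,e^{i\langle\lambda,S\rangle}
=\int_0^\infty\E\Big[1-\cos\big(x^{-1/\alpha}\langle\lambda,V\rangle\big)\Big]dx
=c\,b^{-\alpha}\Big\|\sum_k\lambda_kg_k\Big\|_\alpha^\alpha,
\]
where $c=\E|\cos\theta|^\alpha\int_0^\infty(1-\cos x^{-1/\alpha})\,dx
\in(0,\infty)$. By \eqref{cf}, the vector $(I(g_k))_{k\le m}$ has the law of
$c^{-1/\alpha}b\,S$. Write $S=S'+S''$, where $S'$ collects the terms with
$\Gamma_j\le1$.

Given their number $\nu$, the arrivals in $[0,1]$ form a sample of independent
uniform points. If $|S'|_\infty>u$, one of them is smaller than $(\nu/u)^\alpha$.
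Hence
\[
\P\big(|S'|_\infty>u\big)\le u^{-\alpha}\,\E\big(\nu^{1+\alpha}\big).
\]
Next, $W=\sum_{\Gamma_j>1}\Gamma_j^{-2/\alpha}$ satisfies
$\E\,e^W=\exp\int_1^\infty(e^{x^{-2/\alpha}}-1)\,dx<\infty$. Given the $\Gamma_j$
and $V_j$, each coordinate of $S''$ has the form $\sum_j\epsilon_ja_j$ with
$\sum_ja_j^2\le W$. Hoeffding's inequality
$\P(|\sum_j\epsilon_ja_j|>u)\le2\exp(-u^2/(2\sum_ja_j^2))$, applied on the event
$\{W\le v\}$, gives
\[
\P\big(|S''|_\infty>u\big)\le e^{-v}\,\E\,e^W+2m\,e^{-u^2/(2v)}.
\]
Adding the two bounds proves the proposition with $K_2=2c^{-1/\alpha}$.
\end{proof}

\section{Applications to harmonizable stable fields}

Xiao (2010, Theorems 4.5 and 4.6) gave moduli with logarithmic exponent
$(2+\ep)/\alpha$ for harmonizable stable fields and sheets. For later work, see
Bierm\'e and Lacaux (2015) and Ayache, Shieh and Xiao (2019). Ayache and Xiao
(2023) determined the critical exponent $1/\alpha$ for harmonizable fractional
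stable motion, using wavelets and Abel transforms of LePage series; see also
Ayache and Louckx (2025) for fields. We claim no novelty for this exponent. Our
point is that the upper bound follows quickly from Sections 2 and 3.

Fix $H_1,\ldots,H_N\in(0,1)$, and equip $T=[0,1]^N$ with the metric
$\rho(s,t)=\max_j|s_j-t_j|^{H_j}$. The nested grids
\[
D_n=T\cap\prod_{j=1}^N2^{-\lceil n/H_j\rceil}\Z
\]
satisfy (C). It suffices to check this in one coordinate, with exponent $H$. Let
$s,t\in D$ with $s\le t\le s+2^{-n/H}$, and let $z$ be the smallest point of
$D_n$ with $z\ge s$. Then $z$ is within $2^{-n/H}$ of both $s$ and $t$. For
$w\in\{s,t\}$, put $\tau_n=z$, and for $p>n$ let $\tau_p$ be the point of $D_p$
nearest to $w$ in the closed segment from $z$ to $w$. These points move
monotonically toward $w$, eventually equal $w$, and satisfy
$|\tau_{p+1}-\tau_p|\le|w-\tau_p|\le2^{-p/H}$, as required.

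\begin{theorem}\label{stable}
Let $X(t)=I(f_t)$, where $f_t\in L^\alpha(\Delta)$ for $t\in T$. Suppose that for
each $h\in(0,1]$ there is a function $F_h$ such that
\begin{equation}\label{env}
\|F_h\|_\alpha\le Kh\qquad\hbox{and}\qquad
|f_s-f_t|\le F_h\ \hbox{ whenever }\rho(s,t)\le h.
\end{equation}
Then $X$ has a continuous version $Y$ such that, for every $\ep>0$,
\[
\lim_{h\to0+}\frac{\sup_{\rho(s,t)\le h}|Y(s)-Y(t)|}
{h\,\big(\log(1/h)\big)^{(1+\ep)/\alpha}}=0,\qquad\hbox{a.s.}
\]
\end{theorem}

\begin{proof}
Fix $\eta\in(0,\ep)$. Apply Proposition \ref{max} to the functions $f_s-f_t$,
where $(s,t)$ runs over the links of level $n$. Here $m\le2^{Kn}$ and
$b\le K2^{-n}$. With $u=n^{(1+\eta)/\alpha}$ and $v=2\log n$, we obtain
\[
\P\Big(M_n>K2^{-n}n^{(1+\eta)/\alpha}\Big)\le K\big(n^{-1-\eta}+n^{-2}\big)
+2^{Kn}\exp\Big(-\frac{n^{2/\alpha}}{4\log n}\Big).
\]
This is summable because $2/\alpha>1$. So almost surely $M_n$, and hence $R_n$,
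is $O(2^{-n}n^{(1+\eta)/\alpha})$. The construction of $Y$ in Section 2 and the
first inequality in \eqref{key} require only that $R_n\to0$, and they give the
stated limit. By \eqref{cf} and \eqref{env}, $X$ is continuous in probability, so
$Y$ is a version of $X$.
\end{proof}

In both applications below, \eqref{env} comes from the scaling identity
\begin{equation}\label{scale}
\int_{\R^N}\big(1\wedge r|x|\big)^\alpha\,\frac{dx}{|x|^{\alpha H+N}}
=K\,r^{\alpha H},\qquad r>0,\quad 0<H<1.
\end{equation}

\subsection{Fields with stationary increments}

Let $f_t(x)=e^{i\langle t,x\rangle}-1$. Assume that
$\int(1\wedge|x|^\alpha)\,\Delta(dx)<\infty$ and that, outside some ball,
$\Delta$ has a density bounded by $K|x|^{-\alpha H-N}$, where $0<H<1$. Take every
$H_j$ equal to $H$, and put $r=h^{1/H}\le1$ and $F_h(x)=2\sqrt N\,(1\wedge r|x|)$.
The ball contributes at most $Kr^\alpha$ to $\|F_h\|_\alpha^\alpha$, and by
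\eqref{scale} its complement contributes at most $Kr^{\alpha H}$. Thus
\eqref{env} holds, and almost surely
\[
\sup_{s,t\in T,\ |s-t|\le r}|Y(s)-Y(t)|
=o\Big(r^H\big(\log(1/r)\big)^{(1+\ep)/\alpha}\Big)\qquad\hbox{as }r\to0.
\]

\subsection{Fractional stable sheets}

Let $\Delta$ be Lebesgue measure and
$f_t(x)=\prod_j(e^{it_jx_j}-1)\,|x_j|^{-H_j-1/\alpha}$. Changing one coordinate
at a time shows that, for $\rho(s,t)\le h$, the difference $|f_s-f_t|$ is at most
\[
F_h(x)=2^N\sum_{\ell=1}^N
\frac{1\wedge h^{1/H_\ell}|x_\ell|}{|x_\ell|^{H_\ell+1/\alpha}}\,
\prod_{j\ne\ell}\frac{1\wedge|x_j|}{|x_j|^{H_j+1/\alpha}}.
\]
By Fubini's theorem and \eqref{scale} in dimension one, the $\alpha$-th power of
each summand has integral $Kh^\alpha$. So \eqref{env} holds. Taking $h=\rho(s,t)$
in Theorem \ref{stable}, we find that almost surely
\[
|Y(s)-Y(t)|=o\Big(\rho(s,t)\,\big|\log\rho(s,t)\big|^{(1+\ep)/\alpha}\Big)
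\]
uniformly over distinct $s,t\in T$ as $|s-t|\to0$.

\end{document}
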